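\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title{Closed Bifurcation Branches for the Capillary Whitham Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capillary Whitham equation couples a quadratic nonlinearity to the dispersion relation of capillary-gravity waves. Computations by Remonato and Kalisch indicate that, for Bond numbers $T$ slightly above a $1:n$ resonance with $n\ge4$, the main branch of periodic waves connects to the branch of the $n$th harmonic. It appeared to end there for even $n$, and to continue without bound for odd $n$.

We prove the connection and the local parity rule for every $n\ge4$. We then determine the whole main branch for every sufficiently small $T$. It is a simple closed curve of waves of height $O(\sqrt T)$, with either one or three connections to branches of shorter waves, and it is followed by a chain of further closed curves. In particular, the predicted unboundedness fails for all large odd $n$. The proof combines a reduction which is uniform in $n$ with a maximum principle for Fourier coefficients.
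\end{abstract}

\section{Introduction}

The capillary Whitham equation
\[
u_t+2uu_x+K_T*u_x=0,\qquad \mathcal FK_T(\xi)=\sqrt{\tfrac{(1+T\xi^2)\tanh\xi}{\xi}},
\]
describes the one-way propagation of waves on a layer of water with surface tension. When the Bond number $T$ vanishes it is Whitham's equation \cite{Wh}, whose branch of periodic waves leads to a cusped highest wave \cite{EW}. For $0<T<1/3$ the phase speed is not monotone, and a wave may resonate with one of its harmonics.

Fix a wave number $k\in\mathbb N$. After the period $2\pi/k$ is rescaled to $2\pi$, a wave travelling with speed $\mu$ satisfies
\begin{equation}\label{W}
W(\mu,u)=-\mu u+u^2+Mu=0,
\end{equation}
where $M$ has the symbol $m(\xi)=\mathcal FK_T(k\xi)$. We write $m_j=m(j)$. Solutions are always even, continuous and $2\pi$-periodic. Since $M^{-1}$ gains half a derivative \cite{EJMR}, they are smooth, and all $C^r$ topologies agree on the solution set.

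The \emph{$n$-branch} is the curve of $2\pi/n$-periodic solutions bifurcating from $(m_n,0)$. Let $\mathscr S$ be the closure of the set of solutions of minimal period $2\pi$. The \emph{main branch} $\mathscr C$ is the connected component of $\mathscr S$ containing $(m_1,0)$. We denote by $T_n$ the Bond number at which $m_n=m_1$.

Remonato and Kalisch \cite{RK} found numerically that the main branch connects to the $n$-branch when $n\ge4$ and $T$ is slightly above $T_n$. They reported that it terminates there for even $n$, and that it continues and is unbounded for odd $n$. Charalampidis and Hur \cite{CH} reproduced the connections for $n=4,5$, followed the case $n=5$ to large heights, and asked for proofs of their findings.

Ehrnstr\"om, Johnson, Maehlen and Remonato \cite{EJMR} continued the local curves, under a nondegeneracy condition, to global ones which are unbounded or closed. The global curve from $(m_1,0)$ lies in $\mathscr C$, because the first Fourier coefficient is analytic along it. They also constructed sheets of bimodal waves containing connecting curves, and noted that loops are possible. At a $1:n$ resonance their sheet is a slit disc. To our knowledge neither the parity rule nor the global shape of $\mathscr C$ for small $T$ has been established.

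The local theory of such resonances for the Euler equations is developed in \cite{TJ,As,OS}. For the Kawahara equation at exact resonance, it was carried out for all $n$ by Creedon \cite{Cr}, following the expansions in \cite{LTA}. The limit $T\to0$ of the Euler equations has been studied numerically and by formal exponential asymptotics \cite{SMT,ST}. Loops of a different kind, which join two laminar flows, were recently constructed for gravity waves with vorticity \cite{FMW}.

In the present article the connection and the local parity rule are proved for all $k$ and all $n\ge4$ (Theorem \ref{thm1}). The main result, Theorem \ref{thm2}, is global: \emph{for every sufficiently small $T$, the main branch is a simple closed curve of waves of height $O(\sqrt T)$.} The branch does pass through an odd resonance, but it then meets the following even one and closes. Thus the unboundedness reported in \cite{RK} fails for all large odd $n$. As $T\to0$ the main branch shrinks to a point, instead of approaching the branch of Whitham's equation.

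Two difficulties arise for small $T$. The ripples are strongly modulated by the long wave, so the usual Lyapunov--Schmidt reduction does not reach from one resonance to the next. We remove this obstacle by taking as independent variable the geometrical optics phase of the ripples, which goes back in this setting to Longuet-Higgins \cite{LH}. Secondly, the route taken by the branch is decided by a term which is smaller than every power of $T$. Such terms are computed formally in Fourier space in \cite{AY}. Here a maximum principle for the Fourier coefficients shows that the term never vanishes.

Section \ref{s2} contains the expansions and the sign information. The uniform reduction is carried out in Section \ref{s3}, and the theorems are stated and proved in Section \ref{s4}.

\section{Analytic expansions}\label{s2}

We write $\av{\cdot}$ for the mean in $x$, and $u=\sum_{j\in\mathbb Z}u_je^{ijx}$ with $u_{-j}=u_j$. The sum of the $|u_j|$ is denoted by $\|u\|_{\ell^1}$. The constant $K$ may change from line to line.

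\subsection{Resonant Bond numbers}\label{s21}

For $n\ge2$, the difference $m_n-m_1$ has the sign of $T-T_n$, where
\[
T_n=\frac{\tanh k-n^{-1}\tanh kn}{k^2(n\tanh kn-\tanh k)}.
\]
The sequence $T_n$ decreases strictly to zero \cite[Section 3]{EJMR}.

For small $T$, define $N$ by $T_N<T\le T_{N-1}$. Fix an integer $L\ge3$ and consider integers $n$ with $|n-N|\le L$. In this regime all constants depend only on $k$ and $L$. Put
\[
\e=n^{-1/2},\quad c=\sqrt{\tfrac{\tanh k}{k}},\quad c_2=\sqrt{\tfrac{\tanh 2k}{2k}},\quad \gamma=\tfrac c2,\quad \delta_n=n(m_n-m_1).
\]
Since $Tkn=c^2+O(\e^2)$, we have
\begin{equation}\label{as}
m_1=c+O(\e^2),\qquad m_2=c_2+O(\e^2),\qquad m(n\zeta)=c\sqrt\zeta+O(\e^2),
\end{equation}
the last in every $C^r[\frac14,4]$. Consequently
\begin{equation}\label{del}
\delta_{N-1}\le0<\delta_N,\qquad \delta_{n+1}-\delta_n=\gamma+O(\e^2).
\end{equation}
The formula for $m$ also shows that $m'\le k\sqrt T\le K\e$ on $(0,\infty)$, that $m$ increases on $[n/2,\infty)$, and that
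\begin{equation}\label{gap}
m_1-m_j\gtrsim1\quad(2\le j\le0.9n),\qquad m_j-m_1\gtrsim\sqrt{j/n}\quad(j\ge\tfrac32n).
\end{equation}
The following constants will be needed:
\begin{gather*}
h_0=\frac1{2(c-1)},\qquad h_2=\frac1{2(1-\sqrt2)c},\\
A=2h_0+\frac1{2(c-c_2)},\qquad B=2h_0-\frac1c,\qquad C=2h_0+h_2,\\
P=A-B=\frac1{2(c-c_2)}+\frac1c>0,\qquad Q=B-C=\frac{\sqrt2-1}{2c}>0.
\end{gather*}

\subsection{Expansion coefficients at a fixed resonance}\label{s22}

In this subsection $n\ge4$ is fixed and $T$ is close to $T_n$. At $T=T_n$ put $\beta=T_nk^2$ and
\[
F_j=km_j^2=(1/j+\beta j)\tanh kj .
\]
From $F_1=F_n$ and $0.76<\tanh k<\tanh kn<1$ we get $\frac1{2n}<\beta<\frac1n$. In particular $m_1<1=m_0$. Moreover $m_j<m_1$ for $1<j<n$, and $m_j>m_1$ for $j>n$.

The Lyapunov--Schmidt method therefore gives $u=a\cos x+b\cos nx+\cdots$ as an analytic function of $(a,b,\mu,T)$. At $(\mu,T)=(m_1,T_n)$ its quadratic part is
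\[
\frac{a^2+b^2}{2(m_1-1)}+\frac{a^2\cos2x}{2(m_1-m_2)}+\frac{b^2\cos2nx}{2(m_1-m_{2n})}+ab\sum_\pm\frac{\cos(n\pm1)x}{m_1-m_{n\pm1}} .
\]
For $a=0$ the function $u$ is $2\pi/n$-periodic, so the $\cos x$ component of $W$ is divisible by $a$. We divide by $a$, solve for $\mu$, and insert the result into the $\cos nx$ component. With $p=(a,b)$ and $\delta=m_n-m_1$, the solutions with $a\ne0$ are then the zeros of
\begin{equation}\label{Gn}
G(p)=b(\delta-P_na^2-Q_nb^2)+O(|T-T_n||p|^3+|p|^4),
\end{equation}
where, at $T=T_n$,
\begin{gather*}
P_n=\frac1{2(m_1-m_2)}-D_n,\qquad Q_n=D_n+\frac1{2(m_{2n}-m_1)},\\
D_n=\frac1{m_1-m_{n-1}}-\frac1{m_{n+1}-m_1}.
\end{gather*}
The translation $x\mapsto x+\pi$ gives
\begin{equation}\label{sym}
G(-a,(-1)^nb)=(-1)^nG(a,b).
\end{equation}

For $b=0$, the coefficient of $a^q$ in $u$ is a trigonometric polynomial of degree at most $q$. Hence
\begin{equation}\label{Rn}
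G(a,0)=a^n\big(R_n+O(|a|+|T-T_n|)\big),\qquad R_n=2\sum_{i=1}^{n-1}\nu_i\nu_{n-i},
\end{equation}
where $\nu_1=\frac12$ and $(m_1-m_j)\nu_j=\sum_{i=1}^{j-1}\nu_i\nu_{j-i}$ for $1<j<n$.

\begin{lemma}\label{l1}
The numbers $P_n,Q_n,R_n$ are positive for all $k\ge1$ and $n\ge4$.
\end{lemma}

\begin{proof}
All $\nu_j$ are positive, so $R_n>0$.

Write $F_j=1/j+\beta j-E_j$ and $\omega=2/(n^3-n)$. Then $0<E_{j+1}\le E_j/2$ for $j\ge3$, and $E_{n-1}\le\frac83e^{-2(n-1)}\le\omega$. The differences $s_-=F_n-F_{n-1}$ and $s_+=F_{n+1}-F_n$ thus satisfy
\[
0\le s_+-s_-\le\omega,\qquad s_-\ge s:=\beta-\tfrac1{n(n-1)}>0,\qquad s_+\ge s+\omega .
\]
We use the identities
\begin{align*}
D_n&=2km_1\Big(\frac1{s_-}-\frac1{s_+}\Big)-\frac1{m_1+m_{n-1}}-\frac1{m_1+m_{n+1}},\\
\frac1{2(m_1-m_2)}&=\frac{km_1}{F_1-F_2}-\frac1{2(m_1+m_2)}.
\end{align*}
Since $F_{n-1}/F_n\ge\frac34\tanh3>0.8^2$ and $F_{2n}/F_n\le2/\tanh4<1.42^2$,
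\[
m_1Q_n\ge\tfrac1{0.84}-\tfrac1{1.8}-\tfrac12>0 .
\]

Next, $2(m_1+m_2)>m_1+m_{n-1}$, so $P_n>0$ follows from $2\omega(F_1-F_2)\le s(s+\omega)$. As $F_1=F_n\le1/n+\beta n$ and $\tanh2>0.96$,
\[
F_1-F_2\le(n-1.92)s-e_n,\qquad e_n=0.48-\frac1n-\frac{n-1.92}{n(n-1)}.
\]
It is therefore enough that $s^2-2\omega(n-2.42)s+2\omega e_n>0$. This holds for all $s$ if $(n-2.42)^2/(n^3-n)<e_n$. For $n=4$ the two sides are separated by $0.05$, for $n=5$ by $0.08$, and for $n\ge6$ by $1/7$.
\end{proof}

\subsection{The truncated Stokes wave}\label{s23}

We return to small $T$, and put $J=\lfloor3N/4\rfloor$. Consider \eqref{W} projected onto trigonometric polynomials of degree at most $J$. By \eqref{gap}, the usual argument for a simple eigenvalue applies in $\ell^1$ with constants independent of $T$. It gives a solution $(\bar\mu(t),\bar u(t))$ with $\bar u_1=t/2$, holomorphic and bounded in a fixed disc $|t|\le t_0$. For $|t|\lesssim\e$,
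\begin{equation}\label{St}
\bar u=t\cos x+O(t^2),\quad \bar u_0=h_0t^2+O(\e^2t^2),\quad \bar\mu=m_1+At^2+O(\e^2t^2).
\end{equation}
Changing the sign of $t$ translates $\bar u$ by $\pi$. The coefficient $\bar u_j$ vanishes to order $j$ at $t=0$, so $|\bar u_j|\le(K|t|)^j$ for $j\ge1$ by Schwarz's lemma. The residual $f=W(\bar\mu,\bar u)$ has only the modes $J<|j|\le2J$, with
\begin{equation}\label{f}
f_j=\sum_{i=j-J}^J\bar u_i\bar u_{j-i}\quad(j>J),\qquad \|f\|_{\ell^1}\le(K|t|)^J .
\end{equation}

In the next two lemmas $T$ is sufficiently small, $0<t\lesssim\e$, and
\[
\alpha=t/2,\qquad d_j=\bar\mu-2\bar u_0-m_j .
\]
Note that $K^n=\alpha^{-o(n)}$ as $n\to\infty$, uniformly in $t$.

\begin{lemma}\label{l2}
We have $\bar u_j\ge\alpha^j$ for $1\le j\le J$, and $\bar u_{j+1}\le\alpha^{3/4}\bar u_j$ for all $j\ge1$. Likewise $f_j\ge\alpha^j$ for $J<j\le2J$, and $f_{j+1}\le\alpha^{3/4}f_j$ for all $j>J$.
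\end{lemma}

\begin{proof}
For $2\le j\le J$ we have $1\lesssim d_j\le1$ and
\[
d_j\bar u_j=S_j+2\sum_{i\ge1}\bar u_i\bar u_{j+i},\qquad S_j=\sum_{i=1}^{j-1}\bar u_i\bar u_{j-i}.
\]
With $d_j$ and $\bar u_1$ frozen, this is the fixed point equation of a contraction on a small ball of $\ell^1$, and the contraction preserves nonnegative sequences. Hence $\bar u_j\ge0$, and then $\bar u_j\ge\alpha\bar u_{j-1}\ge\alpha^j$.

Let $\varrho_j=\max_{1\le i\le j}\bar u_{i+1}/\bar u_i$, and suppose that $\varrho_{J-1}\le1$. Lowering the smaller index in each term of $S_{j+1}$ gives $S_{j+1}\le2\alpha\bar u_j+\varrho_{\lfloor j/2\rfloor}S_j$. Therefore
\[
d_{j+1}\bar u_{j+1}\le K\alpha\bar u_j+\varrho_{\lfloor j/2\rfloor}d_j\bar u_j\qquad(2\le j<J).
\]
Since $m'\le K\e$, this yields $\varrho_j\le K\alpha+(1+K\e)\varrho_{\lfloor j/2\rfloor}$. Starting from $\varrho_1\le K\alpha$, we find $\varrho_{J-1}\le K\alpha\log n\le\alpha^{3/4}$. Now $\varrho_{J-1}$ is continuous in $t$ and tends to zero with $t$, so the supposition holds throughout. The claims for $f$ follow from \eqref{f}.
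\end{proof}

The following lemma will show that the Stokes branch is broken at each resonance.

\begin{lemma}\label{l3}
If $(\mu_*,u_*)$ is a solution and
\[
\Delta:=|\mu_*-\bar\mu|+\|u_*-\bar u\|_{\ell^1}\le\alpha^{0.7n},
\]
then the solution set is a smooth arc near $(\mu_*,u_*)$.
\end{lemma}

\begin{proof}
The derivative $DW(\mu_*,u_*)$ is Fredholm of index one, so it suffices to prove that it is onto. If it is not, there is an even $\psi\in L^2$ with
\[
(M-\mu_*+2u_*)\psi=0,\qquad \av{\psi u_*}=0,\qquad \max_j|\psi_j|=1 .
\]
Expanding $f=W(\bar\mu,\bar u)$ about $(\mu_*,u_*)$ gives
\begin{equation}\label{up}
|\av{f\psi}|\le K\Delta^2\le K\alpha^{1.4n}.
\end{equation}
We contradict this by using
\begin{equation}\label{psi}
d_j\psi_j=2\sum_{i\in\mathbb Z,\ i\ne j}\bar u_{j-i}\psi_i+O(\Delta).
\end{equation}

\emph{Step 1: choice of an index.} Take $n'\ge0$ with $|\psi_{n'}|=1$. Then $|d_{n'}|\le K\alpha$ by \eqref{psi}, while $\av{\psi u_*}=0$ gives $|\psi_1|\le K\alpha$. By \eqref{as} and \eqref{gap}, $|n'-n|\le0.01n$. Let $j_0$ maximise $\alpha^{j/2}|\psi_j|$ over $j>J$, and choose the sign of $\psi$ so that $\psi_{j_0}>0$. Then
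\begin{equation}\label{j0}
j_0\le n',\qquad \psi_{j_0}\ge\alpha^{(n'-j_0)/2},\qquad |\psi_j|\le\alpha^{(j_0-j)/2}\psi_{j_0}\quad(j>J).
\end{equation}

\emph{Step 2: $d_j\ge\alpha^{1/2}$ for $J<j<j_0$.} For $j_0\le0.9n$ this follows from \eqref{gap}. Otherwise take $j=j_0-1$ in \eqref{psi}. The term $i=j_0$ equals $2\alpha\psi_{j_0}$. By \eqref{j0}, the other terms with $i>J$ sum to $O(\alpha^{3/2})\psi_{j_0}$. The remaining terms are $O((K\alpha)^{0.14n})$, whereas $\alpha\psi_{j_0}\ge\alpha^{0.06n}$. Thus $|d_j\psi_j|\ge\alpha\psi_{j_0}$, and \eqref{j0} gives $|d_{j_0-1}|\ge\alpha^{1/2}$. Since $d_j$ decreases for $j\ge J$ and $d_{n'}\ge-K\alpha$, the claim follows.

\emph{Step 3: the maximum principle.} Put $w_j=\alpha^{-\min(|j|,J)/2}$. Suppose that $\theta=\max_{2\le j<j_0}(-w_j\psi_j)$ is positive, and consider \eqref{psi} at a maximising index $j$.

The terms with $i\ge j_0$ have a nonnegative sum, by Lemma \ref{l2} and \eqref{j0}:
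\[
\sum_{l\ge0}\bar u_{j_0-j+l}\psi_{j_0+l}\ge\bar u_{j_0-j}\psi_{j_0}\Big(1-\sum_{l\ge1}\alpha^{l/4}\Big)\ge0 .
\]
Those with $i\le-j_0$ vanish. The terms with $|i|\le1$ and the error $O(\Delta)$ are at most $K/w_j$ in size. In all other terms $\psi_i\ge-\theta/w_i$. Hence
\[
\theta\Big(d_j-2\sum_{i\ne j}\bar u_{j-i}\frac{w_j}{w_i}\Big)\le K .
\]
For $j\le J$ we have $w_j/w_i\le\alpha^{-|j-i|/2}$, so the sum is $O(\alpha^{1/2})$, while $d_j\gtrsim1$. For $j>J$ we have $w_j/w_i\le\alpha^{-(|j-i|-1)/2}$, so the sum is $O(\alpha)$, while $d_j\ge\alpha^{1/2}$. In both cases $\theta\le K\alpha^{-1/2}$. It follows that $\psi_j\ge-\alpha^{0.37n}$ for $J<j<j_0$.

\emph{Step 4: conclusion.} By Lemma \ref{l2} and \eqref{j0},
\[
\sum_{j\ge j_0}f_j\psi_j\ge\tfrac12f_{j_0}\psi_{j_0}\ge\tfrac12\alpha^{n'}\ge\tfrac12\alpha^{1.01n}.
\]
Step 3 and $\|f\|_{\ell^1}\le\alpha^{0.74n}$ give $\sum_{J<j<j_0}f_j\psi_j\ge-\alpha^{1.11n}$. These two bounds contradict \eqref{up}.
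\end{proof}

\section{The reduction scheme}\label{s3}

In this section $T$ is small, $|n-N|\le L$, and $\delta=\delta_n$. We introduce bounded parameters $(a,b,\Lambda)$ and put
\[
t=\e a,\qquad \mu=m_1+\e^2\Lambda,\qquad \tau=\delta-\Lambda+Ba^2+Cb^2 .
\]

\subsection{Choice of phase}

Let $\bar v=\bar u(t)-\bar u_0(t)$. Define an odd diffeomorphism $y=y(x;t)$ of the circle by
\[
y'=\vartheta^2(1-2\bar v/c)^2,\qquad \vartheta=\big(1+4\av{\bar v^2}/c^2\big)^{-1/2}.
\]
Functions are now expanded in the modes $\cos jy$. The symbol $O(\cdot)$ includes any fixed number of derivatives in $(a,b,\Lambda)$ at fixed $y$. For slowly varying coefficients, such as $\sigma_j$, $\ell_j$ and $\phi_q$ below, it also includes derivatives in $y$. The phase is chosen so that
\begin{equation}\label{eik}
c(\sqrt{y'}-1)+2\bar v=(\vartheta-1)(c-2\bar v)=-\e^2a^2/c+O(\e^3).
\end{equation}

We use the change of variables formula for pseudodifferential operators \cite[Theorem 18.1.17]{Ho}. If $\chi$ stays in a bounded subset of the symbol class $S^\nu$, then
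\[
e^{-ijy}\chi(D)e^{ijy}-\chi(jy')=O((1+|j|)^{\nu-1})
\]
with all derivatives in $x$. Derivatives in $t$ obey the same bound. Indeed, the substitution $\xi=q\xi'$ with $q=(y(x)-y(z))/(x-z)$ turns $\chi(D)$ into an operator in $y$ with amplitude $\chi(q\xi')q/y'(z)$, which is a symbol of order $\nu$ depending smoothly on $t$. The remainder vanishes at $t=0$, and so carries a factor $t$.

The symbol $m$ is the sum of its value at $T=0$, which lies in $S^{-1/2}$, and $\sqrt T$ times a symbol bounded in $S^{1/2}$. Hence $Me^{ijy}=\sigma_je^{ijy}$ for $j\ge0$, where
\[
\sigma_j=m(jy')+O\big(\e(1+j)^{-3/2}+\e^2(1+j)^{-1/2}\big).
\]
Let $L_0=M-\mu+2\bar u+2\e^2b^2h_0$, and write $L_0e^{ijy}=\ell_je^{ijy}$. By \eqref{as}, \eqref{St} and \eqref{eik},
\begin{align}
\ell_j&=m_j-m_1+O\big(\e(1+j/n)^{1/2}\big)&&(j\ge0),\label{la}\\
\ell_{n+l}&=\e^2(\gamma_l+\tau-h_2b^2)+O\big(\e^3(1+|l|)\big)&&(|l|<n/2).\label{lb}
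\end{align}
Here $\gamma_l=n(m_{n+l}-m_n)$ is comparable to $l$, and tends to $\gamma l$ for fixed $l$.

As an approximate solution we take
\[
u^0=\bar u+\e^2b^2h_0+w,\qquad w=\e b\cos ny+\e^2b^2h_2\cos2ny .
\]
In $W(\mu,u^0)=W(\mu,\bar u+\e^2b^2h_0)+L_0w+w^2$, the terms of order $\e^2$ cancel by the choice of $h_0$ and $h_2$. By \eqref{la} and \eqref{lb}, what remains is
\begin{equation}\label{res}
W(\mu,u^0)=\e^3b\tau\cos ny+\e^3\re\Big(\phi_0+\e\phi_1e^{iny}+\sum_{q=2}^4\phi_qe^{iqny}\Big),\qquad \phi_q=O(1).
\end{equation}

\subsection{Elimination of the non-critical modes}

Let $\mathcal B=\{j:|j-n|<n/2\}$ and $\mathcal N=\mathbb N_0\setminus(\mathcal B\cup\{1\})$, and let $\Pi$ denote the projections onto sets of modes. For $U=\sum_{j\ge0}U_j\cos jy$ put
\[
\|U\|_s=\sum_j\rho_j^s(1+j/n)^2|U_j|,\qquad \rho_j=1+\operatorname{dist}(j,n\mathbb Z).
\]
The weights are submultiplicative, so these are algebra norms for $s\ge0$.

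If $j\notin\mathcal B$ and $|j+q|\in\mathcal B$, then $\rho_j(1+|q|)\ge n/2$. If $i$, $j$ and one of $|i\pm j|$ lie in $\mathcal B$, then $\rho_i\rho_j\ge n/2$. So for $\phi$ with bounded derivatives, $j\notin\mathcal B$, and $Y,\tilde Y$ with modes in $\mathcal B$,
\begin{equation}\label{gain}
\|\Pi_{\mathcal B}\re(\phi e^{ijy})\|_0\le K\e\rho_j^{1/2},\qquad \|\Pi_{\mathcal B}(Y\tilde Y)\|_0\le K\e^2\|Y\|_1\|\tilde Y\|_1 .
\end{equation}

We seek $u=u^0+V$, where
\begin{equation}\label{ans}
V=\e Y+\e^2Z,\qquad Y=\sum_{0<|l|<n/2}Y_l\cos(n+l)y,\qquad Z=\sum_{j\in\mathcal N}Z_j\cos jy .
\end{equation}
Fix $R$ so large that $Pa^2+Qb^2\le|\delta|+\gamma$ implies $|a|,|b|\le R-1$. For a small fixed $\eta>0$ let
\[
\mathcal D=\{(a,b,\Lambda):|a|,|b|\le R,\ |\tau|\le\tfrac45\gamma,\ b^2|\tau|\le\eta\}.
\]

\begin{lemma}\label{l4}
For $(a,b,\Lambda)\in\mathcal D$ there is exactly one pair $(Y,Z)$, in a ball of fixed radius for the norm $\|Y\|_1+\|Z\|_{1/2}$, such that
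\[
W(\mu,u)=\e^3(G_1\cos y+G_n\cos ny)
\]
for some real $G_1,G_n$. It depends smoothly on the parameters. Moreover $(Y,Z)=O(\e)$ and $G_1,G_n=O(1)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ divide the $j$th coefficient by $m_j-m_1$. On $\mathcal N$ we have $|m_j-m_1|\gtrsim(1+j/n)^{1/2}$. We solve
\[
\text{(I)}\quad \e^{-3}\Pi_{\mathcal B\setminus\{n\}}W=0,\qquad\qquad \text{(II)}\quad \e^{-2}\Gamma\Pi_{\mathcal N}W=0,
\]
measuring (I) in $\|\cdot\|_0$ and (II) in $\|\cdot\|_{1/2}$. The terms of
\[
W(\mu,u)=W(\mu,u^0)+\e L_0Y+\e^2L_0Z+2wV+V^2
\]
contribute as follows.
\begin{itemize}
\item The residual contributes $O(\e)$ to both equations, by \eqref{res} and \eqref{gain}.
\item By \eqref{lb}, $\e L_0Y$ contributes $(\gamma_l+\tau-h_2b^2)Y_l$ to (I). Its remainder has $\|\cdot\|_0$ norm at most $K\e^4\|Y\|_1$. As $\rho_j\le n$, this is an operator of norm $O(\e)$ in both equations.
\item By \eqref{la}, $\e^2L_0Z$ contributes $Z$ to (II). Its remainder has norm $O(\e)$ in (II), and also in (I) by \eqref{gain}.
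\item The product $Y\cos ny$ has no modes in $\mathcal B$. Up to operators of norm $O(\e)$, the term $2wV$ contributes $2b\Gamma\Pi_{\mathcal N}(Y\cos ny)$ to (II), and $h_2b^2Y_{-l}+b(Z_{|l|}+Z_{2n+l})$ to (I). Here $Z_1=0$.
\item By \eqref{gain}, $V^2$ gives a uniformly bounded quadratic map.
\end{itemize}

It remains to invert the leading linear part. Up to its right-hand side, (II) gives
\[
Z_l=\frac{b(Y_l+Y_{-l})}{m_1-m_l}\quad(2\le l<n/2),\qquad Z_{2n+l}=\frac{bY_l}{m_1-m_{2n+l}} .
\]
The last coefficient is $2h_2bY_l+O(\e^2|l|)Y_l$. After substitution, and up to an operator of norm $O(\e^2)$, the linear part of (I) becomes
\[
(\gamma_l+\tau)Y_l+\kappa_lb^2(Y_l+Y_{-l}),
\]
where $\kappa_{\pm1}=h_2$ and $\kappa_l=h_2+(m_1-m_{|l|})^{-1}$ otherwise. The $\kappa_l$ are uniformly bounded.

This system splits into $2\times2$ blocks for $(Y_l,Y_{-l})$. For $|l|$ above a fixed bound, the blocks are diagonally dominant and have inverses $O(1/|l|)$. The determinants of the finitely many other blocks are
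\[
\tau^2-\gamma^2l^2+2\kappa_lb^2\tau+o(1),
\]
and these are bounded away from zero on $\mathcal D$ if $\eta$ is small. So the linear part has a uniformly bounded inverse.

The contraction principle now gives $(Y,Z)$, and differentiation of the equations bounds its derivatives. Since $(Y,Z)=O(\e)$, the components of each of the five terms along $\cos y$ and $\cos ny$ are $O(\e^3)$.
\end{proof}

\subsection{The bifurcation equation}

Equation \eqref{W} is variational. The functional $I(u)=\av{u(M-\mu)u+\frac23u^3}$ has the derivative $z\mapsto2\av{Wz}$. Let $\Psi(a,b,\Lambda)=\e^{-4}I(u)$, with $u$ from Lemma \ref{l4}.

\begin{lemma}\label{l5}
The following statements hold in the interior of $\mathcal D$.
\begin{enumerate}
\item[(i)] $\Psi=-\frac12\Lambda a^2+\frac12(\delta-\Lambda)b^2+\frac14(Aa^4+2Ba^2b^2+Cb^4)+O(\e)$, and the error vanishes to fourth order at $a=b=0$.
\item[(ii)] $(\mu,u)$ solves \eqref{W} if and only if $\partial_a\Psi=\partial_b\Psi=0$. Near such a point, these critical points parametrise all solutions homeomorphically.
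\item[(iii)] $\Psi(-a,(-1)^nb,\Lambda)=\Psi(a,b,\Lambda)$. If $a=0$, then $u$ is $2\pi/n$-periodic and $\partial_a\Psi=0$. If $a\ne0$, then $u$ has minimal period $2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $I$ is cubic and $V=O(\e^2)$,
\[
I(u)-I(u^0)=\av{(W(\mu,u)+W(\mu,u^0))V}-\tfrac13\av{V^3}=O(\e^5).
\]
For $b=0$ we have $u^0=\bar u$. As $f$ is orthogonal to $\partial_t\bar u$,
\[
\partial_aI(\bar u)=2\e(\bar\mu-\mu)\av{\bar u\,\partial_t\bar u}=\e^4a(Aa^2-\Lambda)+O(\e^5).
\]
Formula \eqref{res} is valid for all bounded parameters. After an integration by parts in the oscillatory terms it gives $\partial_bI(u^0)=\e^4b\tau+O(\e^5)$. Integration in $a$ and $b$ yields the expansion.

At $a=b=0$ the projected residual, and hence $V$, vanishes to second order. The linear part of $u$ in $(a,b)$ is $\e(a\cos x+b\cos nx)$, whose cube has mean zero. Since $\partial_ay=-4\e c^{-1}\sin x$ at $a=0$, the quadratic part contains neither $\cos x$ nor $\cos nx$. So the quadratic part of $\Psi$ is exactly the one displayed, and there is no cubic part.

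(ii) For $p\in\{a,b\}$ we have $\partial_p\Psi=X_{p1}G_1+X_{pn}G_n$, where $X_{pj}=2\e^{-1}\av{\partial_pu\cos jy}$ and $\partial_pu$ is taken at fixed $x$. Write $U(y)=u-\bar u=\e b\cos ny+O(\e^2)$. Then
\[
\partial_bu=\e\cos ny+O(\e^2),\qquad \partial_au=\e\cos x+U'(y)\,\partial_ay+O(\e^2),
\]
with $\partial_ay=O(\e)$. We integrate by parts in the term containing $U'$. It contributes $O(\e)$ to $X_{a1}$. In $X_{an}$, the part $\e b\cos ny$ of $U$ contributes $O(\e)$, and the rest contributes $O(n\e^2)=O(1)$. Thus
\[
\begin{pmatrix}X_{a1}&X_{an}\\X_{b1}&X_{bn}\end{pmatrix}=\begin{pmatrix}1+O(\e)&O(1)\\O(\e)&1+O(\e)\end{pmatrix}
\]
is invertible, which proves the equivalence.

A nearby solution $\tilde u$ has the form $u^0+V$ of \eqref{ans} if $\av{(\tilde u-u^0)y'\cos jy}=0$ for $j=1,n$. These two conditions hold identically for $\tilde u=u(a,b,\Lambda)$. Their Jacobian in $(a,b)$ therefore has the entries $-\av{\partial_pu\,y'\cos jy}$, and it is invertible by the same estimates. So $(a,b)$ is determined continuously by $\tilde u$. As $\tilde u$ is close to $u$ in every $C^r$, the uniqueness in Lemma \ref{l4} applies.

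(iii) The symmetry follows from the translation by $\pi$ and uniqueness. For $a=0$ we have $y=x$, and the contraction preserves $2\pi/n$-periodic functions. Hence $u$ is $2\pi/n$-periodic and $G_1=0$. At $a=0$ each term of
\[
\partial_au=\e\cos x+\partial_aV-4\e c^{-1}u'\sin x
\]
is orthogonal to $\cos nx$, so $X_{an}=0$ and $\partial_a\Psi=0$. Finally, $2\av{u\cos x}=\e a+O(\e^2)$ vanishes at $a=0$. It therefore equals $\e a(1+O(\e))$.
\end{proof}

The nontrivial solutions with $a=0$ form the $n$-branch, on which $\tau=O(\e)$. The other solutions satisfy
\[
a^{-1}\partial_a\Psi=-\Lambda+Aa^2+Bb^2+O(\e)=0 .
\]
Put $g_0=\delta-Pa^2-Qb^2$, which is the value of $\tau$ at $\Lambda=Aa^2+Bb^2$. The last equation determines $\Lambda=\Lambda(a,b)$ on a fixed neighbourhood of
\[
\Omega=\{(a,b):|g_0|\le\tfrac34\gamma,\ b^2|g_0|\le\tfrac12\eta\}.
\]
There remains the single equation
\begin{equation}\label{G}
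G(a,b):=\partial_b\Psi(a,b,\Lambda(a,b))=b\,g_0(a,b)+O(\e)=0 .
\end{equation}
By Lemma \ref{l5}, $G$ has the symmetry \eqref{sym}. When the origin lies in the domain, the error in \eqref{G} vanishes there to third order.

Call a quantity \emph{negligible} if it is bounded by $K^n|t|^{J-K}$. This property survives multiplication by powers of $n$ and division by powers of $a$. For small $T$, a negligible quantity is at most $|t/2|^{0.7n}$.

\begin{lemma}\label{l6}
The function $r(a)=G(a,0)$ and its derivative are negligible. So is the $\ell^1$ distance from $(\mu,u)$ at $(a,0,\Lambda(a,0))$ to $(\bar\mu(t),\bar u(t))$.
\end{lemma}

\begin{proof}
Let $\bar\Lambda(a)=\e^{-2}(\bar\mu-m_1)$. At $(a,0,\bar\Lambda(a))$ the residual is exactly $f$. By \eqref{f} and Cauchy's estimates, it is negligible together with its derivatives in $a$. By the proof of Lemma \ref{l4} the same holds for $Y$, $Z$, $G_1$ and $G_n$, and hence for $a^{-1}\partial_a\Psi$ and $\partial_b\Psi$.

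Since $\partial_\Lambda(a^{-1}\partial_a\Psi)=-1+O(\e)$, the difference $\Lambda(a,0)-\bar\Lambda(a)$ and its derivative are negligible. Both claims follow, because the $\ell^1$ norm in the variable $x$ is at most $Kn\|\cdot\|_0$.
\end{proof}

\section{Results}\label{s4}

\subsection{Passage through one resonance}\label{s41}

In both \eqref{Gn} and \eqref{G}, the leading term has the form $bg_0$ with $g_0=\delta-Pa^2-Qb^2$ and $P,Q>0$. It vanishes on the axis $b=0$ and, if $\delta>0$, on an ellipse. In the latter case we rescale by setting
\[
H(p)=\delta^{-3/2}G(\sqrt\delta\,p),\qquad H_0(a,b)=b(1-Pa^2-Qb^2).
\]
On a fixed thin annulus around $Pa^2+Qb^2=1$, the function $H$ tends to $H_0$ in $C^3$. For \eqref{Gn} this holds as $T\downarrow T_n$. For \eqref{G} it holds as $T\to0$, uniformly in $\delta>0$, because the error vanishes to third order at the origin.

\begin{lemma}\label{l7}
Let $H$ satisfy \eqref{sym} and be sufficiently close to $H_0$ in $C^3$. Suppose that its value $\kappa$ at its unique critical point near $(P^{-1/2},0)$ is not zero. Then the zeros of $H$ in the annulus form two disjoint arcs. Each follows one half of the ellipse and crosses $a=0$ once. Their four ends lie near the axis, two on the inner and two on the outer boundary.

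If $n$ is even, one arc joins the inner ends and the other joins the outer ends. If $n$ is odd, each arc joins an inner end to the outer end on the opposite side.
\end{lemma}

\begin{proof}
Away from the saddles $(\pm P^{-1/2},0)$, the implicit function theorem applies. Near the right saddle, the Morse lemma shows that the zeros form two arcs in opposite sectors, namely those in which $H_0$ has the sign of $-\kappa$. So the inner half-axis is joined to the half of the ellipse where $\kappa b<0$, and the outer half-axis to the other half. At the left saddle the same holds with the critical value $(-1)^n\kappa$.
\end{proof}

Outside the annulus, or everywhere if $\delta\le0$, the zeros near the axis form a graph. To see this, write $G=r(a)+bg(a,b)$. In this region $|g|\gtrsim|\delta|+|p|^2$ and $|\partial_bg|\le K|p|$. Moreover $|r(a)|\le\lambda|a|^3$ with $\lambda$ as small as we please, by \eqref{Rn} or Lemma \ref{l6}. So all zeros lie in a thin cone $|b|\le K\lambda|a|$, across which $G$ is strictly monotone in $b$ and changes sign. They form a continuous graph with
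\begin{equation}\label{graph}
b(0)=0,\qquad |b(a)|\le K|r(a)|/a^2 .
\end{equation}

Whenever Lemma \ref{l7} applies, or $\delta\le0$, the zeros with $a=0$ are isolated points on these curves. Hence $\mathscr S$ coincides locally with $\{G=0\}$, and it is an arc near each of these zeros.

\subsection{Connecting branches}

\begin{theorem}\label{thm1}
Let $k\in\mathbb N$ and $n\ge4$. The double bifurcation point at $T=T_n$ has a neighbourhood $\mathcal U$ such that the following holds for all $T$ close to $T_n$, with $\delta=m_n-m_1$.
\begin{enumerate}
\item[(a)] If $T\le T_n$, then $\mathscr S\cap\mathcal U$ is one arc through $(m_1,0)$, and all its other points have minimal period $2\pi$.
\item[(b)] If $T>T_n$, then $\mathscr S\cap\mathcal U$ meets the $n$-branch in exactly two waves,
\[
u^\pm=\pm\sqrt{\delta/Q_n}\,\cos nx+O(\delta).
\]
For even $n$, the main branch is a simple closed curve of size $O(\sqrt\delta)$ which contains $u^-$ but not $u^+$. For odd $n$, the set $\mathscr S\cap\mathcal U$ is one arc through $u^+$, $(m_1,0)$ and $u^-$, with both ends on $\partial\mathcal U$.
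\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l1}, Section \ref{s41} applies to \eqref{Gn} on a small fixed square in the $(a,b)$ plane. Here $r$ and $g$ are defined on the whole square, so all zeros are accounted for. This gives (a).

For $\delta>0$, formula \eqref{Rn} shows that $H(a,0)=\delta^{(n-3)/2}(R_na^n+o(1))$ in $C^1$. At the critical point $(a_*,b_*)$ we have $\partial_aH=0$, while $\partial_a\partial_bH$ is bounded away from zero nearby. Hence $b_*=O(\delta^{(n-3)/2})$. Since also $\partial_bH=0$ there,
\[
\kappa=H(a_*,0)+O(b_*^2)>0 .
\]
Lemma \ref{l7} now applies. The graph \eqref{graph} joins the two inner ends through the origin, and it joins each outer end to $\partial\mathcal U$. This gives (b).
\end{proof}

For even $n$, the two halves of the closed curve differ by the translation $x\mapsto x+\pi$. They coincide in a plot of height against speed, which explains why the branches computed in \cite{RK} appear to terminate.

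\subsection{Closed branches}

\begin{theorem}\label{thm2}
For every $k\in\mathbb N$ there are $T_*>0$ and $K>0$ such that, for all $0<T<T_*$, the main branch $\mathscr C$ is a simple closed curve on which
\[
\|u\|_\infty\le K\sqrt T,\qquad |\mu-m_1|\le KT .
\]
Define $N$ by $T_N<T\le T_{N-1}$. All nonzero waves on $\mathscr C$ have minimal period $2\pi$, with exactly the following exceptions:
\begin{enumerate}
\item[(a)] for even $N$, one wave on the $N$-branch;
\item[(b)] for odd $N$, two waves on the $N$-branch and one on the $(N+1)$-branch.
\end{enumerate}
Moreover, let $L\ge3$ be given and let $T$ be small enough in terms of $k$ and $L$. Then for each even $n$ with $N\le n\le N+L-2$, the set $\mathscr S$ has a further component which is a simple closed curve. It meets the $n$-branch once, the $(n+1)$-branch twice and the $(n+2)$-branch once, and it contains no trivial solution.
\end{theorem}

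\begin{proof}
\emph{Step 1: every resonance splits.} Let $|n-N|\le L$ and $\delta_n>0$. Let $(a_*,b_*)$ be the critical point of \eqref{G} near $(\sqrt{\delta_n/P},0)$. There
\[
r'(a_*)+b_*\partial_ag=0,\qquad |\partial_ag|\gtrsim a_* .
\]
By Lemma \ref{l6}, $b_*$ is negligible, and so is the distance from the corresponding $(\mu_*,u_*)$ to $(\bar\mu,\bar u)$.

Suppose that $G(a_*,b_*)=0$. Then $(\mu_*,u_*)$ is a solution. By the Morse lemma and Lemma \ref{l5}(ii), the solution set near it is homeomorphic to two crossing lines. This contradicts Lemma \ref{l3}. Hence Lemma \ref{l7} applies for each such $n$.

\emph{Step 2: consecutive reductions overlap.} For $\delta_n>-\gamma/2$, define $t_n>0$ by $Pnt_n^2=\delta_n+\gamma/2$. At $t=\pm t_n$ and $b=0$, the value of $g_0$ is $-\gamma/2$ for the index $n$. By \eqref{del} it is $\gamma/2+o(1)$ for the index $n+1$. Both reductions are therefore valid there, and the points lie outside the annuli.

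Consider the solution on the graph \eqref{graph} for the index $n$ at $t=\pm t_n$. By the proof of Lemma \ref{l6}, $\mu-\bar\mu$ and $\|u-\bar u\|_0$ are negligible. Also $u-\bar u$ has no $\cos y$ component. Now $y$ and $\bar u$ depend only on $t$ and $T$, and the norms for $n$ and $n+1$ are equivalent up to a factor $Kn$. So this solution has the form \eqref{ans} for the index $n+1$, with the same $t$ and with negligible $b$, $Y$, $Z$. By uniqueness it lies on the graph for $n+1$.

Thus on each side $a>0$ and $a<0$, the outer end at resonance $n$ is joined by an arc to the inner end at resonance $n+1$.

\emph{Step 3: the start of the branch.} If $\delta_N\le\frac23\gamma$, the origin lies in $\Omega$ for the index $N$. Otherwise $-\frac13\gamma-o(1)<\delta_{N-1}\le0$. The origin then lies in $\Omega$ for the index $N-1$, and the graph extends from it to $t=\pm t_{N-1}$, where Step 2 applies. In both cases an arc through $(m_1,0)$ joins the two inner ends at resonance $N$.

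\emph{Step 4: closing the curves.} If $N$ is even, Lemma \ref{l7} joins these two ends by an arc which meets the $N$-branch once. If $N$ is odd, it joins them to the two outer ends, by arcs which each meet the $N$-branch once. Step 2 leads on to the inner ends at resonance $N+1$. Since $N+1$ is even, these are joined by an arc which meets the $(N+1)$-branch once.

The union of these arcs is compact and connected. Near each of its points it is an arc and coincides with $\mathscr S$, by Lemma \ref{l5} and Section \ref{s41}. It is therefore a component of $\mathscr S$ and a simple closed curve. The bounds follow from $u=O(\e)$, $\mu-m_1=O(\e^2)$ and $\e^2\le KT$. The minimal periods are given by Lemma \ref{l5}(iii).

Finally, let $n\ge N$ be even. Start from the arc which joins the two outer ends at resonance $n$. Its continuations pass through the odd resonance $n+1$ and are joined at resonance $n+2$. The same argument shows that they form a component of $\mathscr S$.
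\end{proof}

Theorem \ref{thm2}(b) covers the whole interval $T_n<T\le T_{n-1}$ for every large odd $n$. The main branch is then bounded, although it continues past its connections to the $n$-branch. The proof gives no explicit value of $T_*$, and it does not decide whether the branches computed for $n=5$ and $n=7$ in \cite{RK} are unbounded.

\end{document}
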